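\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathrm d}
\allowdisplaybreaks

\title{Stochastic evolution equations driven by cylindrical\\ L\'evy processes: the exact modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the moduli of continuity of the coefficients which guarantee a unique c\`adl\`ag mild solution of a stochastic evolution equation driven by a given cylindrical L\'evy process. The criterion depends on the noise only through the growth of its symbol. It is sufficient for every strongly continuous semigroup on a Hilbert space, without contractivity or moment assumptions. It is also necessary for each fixed semigroup on an infinite-dimensional space: if it fails, there are coefficients with these moduli for which uniqueness is lost. For bounded generators, existence can be lost as well. For H\"older continuous diffusion coefficients the criterion is an integral test of Osgood type.
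\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} 60H15, 60G51, 60G20, 47D06

\section{Introduction}

Cylindrical L\'evy processes describe random forcing which has jumps and heavy tails and is too rough in space to be a Hilbert space-valued process. When the forcing depends on the state of the system, they lead to equations of the form
\begin{equation}\label{eq.main}
\dd X(t)=\big(AX(t)+F(X(t))\big)\,\dd t+G(X(t-))\,\dd L(t),\qquad X(0)=X_0.
\end{equation}
Bod\'o, Cox, Jakubowski and Riedle \cite[Th.~4.2]{BCJR} proved that \eqref{eq.main} has a unique c\`adl\`ag mild solution for every cylindrical L\'evy process $L$, provided that $A$ generates a contraction semigroup and that $F$ and the Hilbert--Schmidt-valued map $G$ are globally Lipschitz.

Their argument depends on both hypotheses. Contractivity supplies a unitary dilation, and with it the regularity of the paths. The Lipschitz bounds allow the use of a scale-invariant Gr\"onwall argument of Lowther \cite{Lowther}. Beyond the Lipschitz case, the admissible coefficients depend on the noise, and one has to account for jumps which multiply the distance between two solutions by a very large factor.

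In this paper, we remove the assumption on the semigroup and replace the Lipschitz assumption by a necessary and sufficient condition on the moduli of continuity $\omega_F,\omega_G$ of the coefficients. Let $\psi$ be the symbol of $L$, and put
\begin{equation}\label{eq.Phi}
\Phi(\kappa):=\sup_{\norm u\le\kappa}|\psi(u)|,\qquad \Theta(\kappa):=\int_1^{2+\kappa}\Phi(y)\,\frac{\dd y}y .
\end{equation}
If $\omega_G$ is H\"older of some order, or if $\Phi(\kappa)$ grows at least like $(\ln\ln\kappa)^{1+\epsilon}$, the condition reads
\begin{equation}\tag{I}
\int_0^1\frac{\dd r}{\omega_F(r)+r\,\Theta\big(\omega_G(r)/r\big)}=\infty .
\end{equation}
In general it is the divergence of a recursively defined series, and can be strictly stronger than (I). For canonical $\alpha$-stable noise, for example, the moduli $\omega_F(r)=r\ln^a(1/r)$ and $\omega_G(r)=r\ln^b(1/r)$ are admissible exactly when $a\le1$ and $b\le1/\alpha$. Theorem~\ref{th.existence} proves sufficiency; the moduli are needed only on bounded sets, and some superlinear growth is allowed. Theorem~\ref{th.necessity} proves necessity for each given pair $(A,L)$ in dimension at least nine. Thus no smoothing or dissipativity of the semigroup can relax the condition.

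We use the stochastic integral of Jakubowski and Riedle \cite{JR} and Bod\'o and Riedle \cite{BR}. Equations with multiplicative cylindrical stable noise were treated before \cite{BCJR} in \cite{KR,BTR}. In finite dimensions, the closest precedents for (I) are Osgood's condition \cite{Osgood}, the condition of Watanabe and Yamada for Brownian noise, whose optimality is studied in \cite{WY,Swart}, and Tsuchiya's nearly optimal condition for symmetric stable noise \cite{Tsuchiya}. In infinite dimensions Peano's theorem fails \cite{Yorke,Godunov}, and Shkarin \cite{Shkarin} showed that Osgood's condition is necessary for the solvability of deterministic equations in Hilbert space.

Path regularity is obtained by dyadic chaining, with a truncation of the jumps that depends on the level of the chain. Veraar and van Winden \cite{VW} use chaining for Brownian convolutions with general semigroups; they also show that mere square integrability of the integrand does not suffice. Our solutions are then limits of an Euler--Peano scheme, as in \cite{Bichteler,Lowther,BCJR}.

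The main estimate is Proposition~\ref{pro.bihari}, a stochastic Bihari inequality adapted to the noise; see \cite{Geiss} for inequalities of this kind based on martingale decompositions. It compares the distance between two solutions with an increasing chain on the dyadic scales, and does not use It\^o's formula. Our series is modelled on the mean time such a chain needs to leave zero, in the spirit of the recursive criteria for Markov chains in \cite{Chen}. For necessity, we realise the chain by noise which acts mainly tangentially to spheres. As in the Brownian examples of \cite{WY,Swart}, tangential noise drives the solution away from the origin.

Section~2 contains the chaining argument, and Section~3 applies it to cylindrical integrators. In Section~4 we state the main results, derive the integral test and prove existence and uniqueness. The counterexamples are constructed in Section~5.

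\section{Martingale convolutions in Hilbert spaces}

Let $U$ and $H$ be real separable Hilbert spaces. The space $L_2(U,H)$ of Hilbert--Schmidt operators always carries the Hilbert--Schmidt norm. We work on a probability space with a filtration $(\F_t)$ satisfying the usual conditions. We write $\N=\{0,1,\dots\}$ and $X^*(t):=\sup_{s\le t}\norm{X(s)}$, and ucp stands for uniform convergence on compacts in probability. The radial retraction onto the ball of radius $R$ is denoted by $\pi_R$; it is $1$-Lipschitz.

Throughout, $A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$ on $H$, and $K_T:=\sup_{t\le T}\norm{S(t)}$. For martingales in $H$ we refer to \cite{Metivier}; $\langle M\rangle$ is the compensator of $\norm M^2$. Constants $C$ may change from line to line.

\begin{lemma}\label{le.chaining}
Let $M$ be a c\`adl\`ag square-integrable martingale in $H$ on $[0,\delta]$ with $M(0)=0$ and $\dd\langle M\rangle\le\sigma^2\dd t$ for a constant $\sigma$. Let $M^\sharp$ be the supremum of $\norm{\int_{(0,t]}S(t-s)\,\dd M(s)}$ over all $t\le\delta$ for which $t/\delta$ is a dyadic rational. Then
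\[
E(M^\sharp)^2\le C\sigma^2\delta,
\]
where $C$ depends only on $K_\delta$. Moreover, for fixed $\sigma$ and $\delta$, we have $EM^\sharp\to0$ as $E\langle M\rangle(\delta)\to0$.
\end{lemma}

\begin{proof}
By scaling, let $\sigma=\delta=1$, and put $K:=K_1$. The compensator $\nu$ of the jump measure of $M$ satisfies $\int_H\norm h^2\nu(\dd t,\dd h)\le\dd\langle M\rangle$. For $j\in\N$ let $\epsilon_j:=2^{-j/4}$ and write $M=M_j+J_j-\tilde J_j$, where $J_j$ is the sum of the jumps of norm greater than $\epsilon_j$ and $\tilde J_j$ is its compensator. Then $\norm{\dd\tilde J_j}\le\epsilon_j^{-1}\dd\langle M\rangle$. The martingale $M_j$ has jumps bounded by $\epsilon_j$ and satisfies $\dd\langle M_j\rangle\le\dd\langle M\rangle$.

Let $\mathcal D_j$ be the set of dyadic intervals $(a,b]\subseteq(0,1]$ of length $2^{-j}$, and define
\[
\xi_j:=\max_{(a,b]\in\mathcal D_j}\Big\lVert\int_{(a,b]}S(b-s)\,\dd(M_j-\tilde J_j)(s)\Big\rVert .
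\]
For a martingale $N$ starting at zero with continuous $\langle N\rangle$, the Burkholder--Davis--Gundy inequality gives $E\norm{N(1)}^4\le CE\big(\langle N\rangle(1)^2+\sum_s\norm{\Delta N(s)}^4\big)$. Summing over $\mathcal D_j$, we get
\[
E\xi_j^4\le C2^j\big(2^{-2j}+\epsilon_j^22^{-j}+\epsilon_j^{-4}2^{-4j}\big)\le C2^{-j/2}.
\]

Let $N_j(I)$ count the jumps in $I$ with norm in $(\epsilon_{j+1},\epsilon_j]$, and put $\eta_j:=\max_{I\in\mathcal D_j}N_j(I)$. These jumps have intensity at most $\epsilon_{j+1}^{-2}$, so
\[
E\sum_{I\in\mathcal D_j}N_j(I)(N_j(I)-1)\le2^j\big(\epsilon_{j+1}^{-2}2^{-j}\big)^2=2,
\]
and hence $E\eta_j^2\le5$. Finally, let $\zeta$ be the sum of the norms of the jumps larger than $1$. Its compensator is at most $1$, and the compensated sum has variance at most $1$. Thus $E\zeta^2\le4$.

For a dyadic rational $t\le1$, the binary expansion decomposes $(0,t]$ into intervals $I_i\in\mathcal D_i\cup\{\emptyset\}$ such that $\bigcup_{i>j}I_i$ lies in a single interval of $\mathcal D_j$ for each $j$. On $I_i$ we use the decomposition of $M$ with index $i$. A jump with norm in $(\epsilon_{j+1},\epsilon_j]$ belongs to $J_i$ only if $i>j$. Consequently,
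\[
M^\sharp\le K\Big(\zeta+\sum_{j\ge0}(\xi_j+\epsilon_j\eta_j)\Big),
\]
which proves the first claim. With $m:=E\langle M\rangle(1)$ we also have $E\zeta\le m$, $E\eta_j\le\epsilon_{j+1}^{-2}m$ and $E\xi_j\le K(\sqrt m+m/\epsilon_j)$. The second claim follows by dominated convergence for the series.
\end{proof}

\section{Cylindrical L\'evy processes and their stochastic convolutions}

A cylindrical L\'evy process in $U$ is a family of continuous linear maps $L(t)\colon U\to L^0_P(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is an $(\F_t)$-L\'evy process for all $u_1,\dots,u_n\in U$. Its symbol is defined by $Ee^{iL(t)u}=e^{t\psi(u)}$. Integrating this identity against $e^{-t}\dd t$ shows that $\psi$ is continuous. As for every L\'evy exponent, $|\psi|^{1/2}$ is even and subadditive. Hence $\Phi$ in \eqref{eq.Phi} is finite and non-decreasing, and
\begin{equation}\label{eq.doubling}
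\Phi(0+)=0,\qquad\Phi(c\kappa)\le4c^2\Phi(\kappa)\quad\text{for }c\ge1 .
\end{equation}
In particular, up to absolute constants,
\begin{equation}\label{eq.Theta}
\Theta(2\kappa)\asymp\Theta(\kappa)\asymp\sum_{h\in\N,\ 2^h\le\kappa}\Phi(2^{-h}\kappa)\qquad\text{for }\kappa\ge1 .
\end{equation}

Each $B\in L_2(U,H)$ maps $L$ to an $H$-valued L\'evy process $BL$ with symbol $\psi\circ B^*$; see \cite[Section~3]{BCJR}. Let $(a_B,Q_B,\lambda_B)$ be its characteristics for the truncation $h\1_{\{\norm h\le1\}}$, and put $\zeta(B):=\operatorname{Tr}Q_B+\int(\norm h^2\wedge1)\,\lambda_B(\dd h)$.

\begin{lemma}\label{le.symbol}
There is an absolute constant $C$ such that $\norm{a_B}+\zeta(B)\le C\Phi(\norm B)$.
\end{lemma}

\begin{proof}
Let $B\ne0$, and let $g$ be a standard Gaussian vector in the range of a finite-rank orthogonal projection $\Pi$ on $H$. Since $E\norm{B^*g}^2\le\norm B^2$, \eqref{eq.doubling} gives
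\[
\tfrac12\operatorname{Tr}(\Pi Q_B)+\int\big(1-e^{-\norm{\Pi h}^2/2}\big)\lambda_B(\dd h)=-E\operatorname{Re}\psi(B^*g)\le8\Phi(\norm B).
\]
Letting $\Pi$ increase to the identity bounds $\zeta(B)$. For unit vectors $e\in H$, the L\'evy--Khintchine formula yields $|\psi(B^*e)-i\langle a_B,e\rangle|\le2\zeta(B)$, which bounds $a_B$.
\end{proof}

We need the following properties of the integral of \cite{BR}; see Remark~3.3, Corollary~3.5 and Lemma~3.7 of \cite{BCJR}. Bounded predictable and adapted c\`agl\`ad processes $\Psi$ in $L_2(U,H)$ are integrable, and $\int\Psi\,\dd L$ is a c\`adl\`ag semimartingale. Integration commutes with bounded operators and with stopping. If uniformly bounded predictable integrands converge $P\otimes\dd t$-a.e., then their integrals converge ucp. We write
\[
(S\diamond\Psi)(t):=\int_{(0,t]}S(t-s)\Psi(s)\,\dd L(s).
\]
Part (c) below is an analogue for convolutions of the exit estimates of Pruitt \cite{Pruitt} and Schilling \cite{Schilling}.

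\begin{proposition}\label{pro.conv}
For bounded predictable $\Psi$, the process $S\diamond\Psi$ has a c\`adl\`ag modification, with the following properties.
\begin{enumerate}
\item[\rm(a)] If uniformly bounded predictable $\Psi_k$ converge a.e.\ to $\Psi$, then $S\diamond\Psi_k\to S\diamond\Psi$ ucp.
\item[\rm(b)] For every stopping time $\tau$, almost surely for all $t$,
\[
\big(S\diamond(\1_{(0,\tau]}\Psi)\big)(t)=S(t-t\wedge\tau)(S\diamond\Psi)(t\wedge\tau).
\]
\item[\rm(c)] If $\norm\Psi\le\kappa\1_{(\tau,\tau+\delta]}$ for a stopping time $\tau$ and constants $\kappa,\delta>0$, then
\[
P\big((S\diamond\Psi)^*(T)>s\mid\F_\tau\big)\le C\delta\,\Phi(\kappa/s)\qquad\text{for all }s>0,
\]
where $C$ depends only on $K_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $[0,T]$. Call a predictable step process smooth if its finitely many values are finite-rank operators with range in $D(A)$. For such $\Psi$, the process $Z:=\int\Psi\,\dd L$ lives in a finite-dimensional subspace of $D(A)$. Riemann sums and summation by parts give
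\begin{equation}\label{eq.parts}
(S\diamond\Psi)(t)=\int_{(0,t]}S(t-s)\,\dd Z(s)=Z(t)+\int_0^tS(t-s)AZ(s)\,\dd s,
\end{equation}
and the right side is c\`adl\`ag. The L\'evy--It\^o decompositions of the finitely many processes $BL$ involved yield $Z=\int a_\Psi\,\dd t+M+J$. Here $J$ is the sum of the jumps larger than $1$, and $M$ is a martingale. By Lemma~\ref{le.symbol},
\[
\norm{a_\Psi}\le C\Phi(\norm\Psi),\qquad \dd\langle M\rangle\le C\Phi(\norm\Psi)\,\dd t,\qquad P(J\not\equiv0)\le CE\int_0^T\Phi(\norm\Psi)\,\dd t .
\]
On $\{J\equiv0\}$ we have $(S\diamond\Psi)^*(T)\le K_T\int_0^T\norm{a_\Psi}\,\dd t+M^\sharp$. Thus, by Lemma~\ref{le.chaining}, $S\diamond\Psi_k\to0$ ucp whenever the $\Psi_k$ are smooth, uniformly bounded and tend to zero in measure.

Every bounded predictable process is an a.e.\ limit of smooth step processes with the same bound. Applying the preceding observation to differences produces the c\`adl\`ag modification, and a diagonal argument gives (a). If $R$ is a resolvent of $A$, then \eqref{eq.parts} passes to the limit in the form
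\[
R(S\diamond\Psi)(t)=RZ(t)+\int_0^tS(t-s)ARZ(s)\,\dd s .
\]
Replacing $Z$ by $Z(\cdot\wedge\tau)$ and using the injectivity of $R$ proves (b).

For (c) we may take $s=1$. Let first $\Psi$ be smooth with $\norm\Psi\le\kappa\1_{\Omega_0\times(t_0,t_0+\delta]}$, where $\Omega_0\in\F_{t_0}$ and, without loss of generality, $t_0+\delta\le T$. After time $t_0+\delta$ the convolution grows by at most the factor $K_T$. Apply Lemma~\ref{le.chaining} on $[t_0,t_0+\delta]$ under $P(\,\cdot\mid\Omega_0)$. Markov's inequality for the drift and Chebyshev's inequality for $M^\sharp$ give
\[
P\big((S\diamond\Psi)^*(T)>1\big)\le C\delta\Phi(\kappa)P(\Omega_0).
\]
By approximation, this holds without smoothness. For $\Psi$ as in (c), summing over the values of $\tau$ gives the bound $C\delta\Phi(\kappa)P(\tau<\infty)$ if $\tau$ is discrete. For general $\tau$, take discrete $\tau_k\downarrow\tau$ and apply (a) to $\1_{(\tau_k,\infty)}\Psi$. Finally, for $\Omega_0\in\F_\tau$ we use this bound for $\1_{\Omega_0}\Psi$, redefining $\tau:=\infty$ off $\Omega_0$. By (b), the convolution is unchanged on $\Omega_0$.
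\end{proof}

\section{Existence and uniqueness of solutions}

We consider \eqref{eq.main} with continuous maps $F\colon H\to H$ and $G\colon H\to L_2(U,H)$ and an $\F_0$-measurable initial value $X_0$.

\begin{definition}
A \emph{mild solution} of \eqref{eq.main} is an adapted c\`adl\`ag process $X$ in $H$ such that, for each $t\ge0$, almost surely
\[
X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\,\dd s+\int_{(0,t]}S(t-s)G(X(s-))\,\dd L(s).
\]
Uniqueness is understood up to indistinguishability.
\end{definition}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Given moduli $\omega_F$ and $\omega_G$, put
\[
q(n,m):=2^m\omega_F(2^{-n})+\Phi\big(2^m\omega_G(2^{-n})\big),\qquad0\le m\le n .
\]
One may think of $q(n,m)$ as the largest possible rate at which a distance $2^{-n}$ between two solutions grows to $2^{-m}$. Define $v_0,v_1,\dots$ recursively by
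\begin{equation}\label{eq.v}
\sum_{m=0}^nq(n,m)v_m=1\qquad\text{for all }n\in\N .
\end{equation}
Since $q$ is non-increasing in $n$, subtracting consecutive equations shows that $v_n\ge0$. Our condition is
\begin{equation}\tag{O}
\sum_{n=0}^\infty v_n=\infty .
\end{equation}

\begin{theorem}\label{th.existence}
Let $L$ be any cylindrical L\'evy process, and let $A$ generate any strongly continuous semigroup. Assume {\rm(O)} and the following conditions:
\begin{enumerate}
\item[\rm(A1)] for every $R>0$ there is a constant $c_R$ such that, for $\norm x,\norm y\le R$,
\[
\norm{F(x)-F(y)}\le c_R\,\omega_F(\norm{x-y}),\qquad\norm{G(x)-G(y)}\le c_R\,\omega_G(\norm{x-y});
\]
\item[\rm(A2)] there are non-decreasing $\gamma_F,\gamma_G\colon[1,\infty)\to[1,\infty)$ such that $\norm{F(x)}\le r\gamma_F(r)$ and $\norm{G(x)}\le r\gamma_G(r)$ whenever $r\ge\norm x\vee1$, and
\[
\int_1^\infty\frac{\dd r}{r\big(\gamma_F(r)+\Theta(\gamma_G(r))\big)}=\infty .
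\]
\end{enumerate}
Then \eqref{eq.main} has a unique mild solution.
\end{theorem}

Condition (A2) holds under linear growth, and in particular if $c_R$ does not depend on $R$. The converse is the following.

\begin{theorem}\label{th.necessity}
Let $L$ be any cylindrical L\'evy process, and suppose that {\rm(O)} fails.
\begin{enumerate}
\item[\rm(a)] If $9\le\dim H\le\infty$, then for every generator $A$ there are $F,G$ of linear growth satisfying {\rm(A1)} for which \eqref{eq.main} has two different mild solutions with $X_0=0$.
\item[\rm(b)] If $\dim H=\infty$ and $A$ is bounded, then there are $F,G$ of linear growth satisfying {\rm(A1)} for which \eqref{eq.main} has no mild solution with $X_0=0$, on any filtered probability space carrying a cylindrical L\'evy process with symbol $\psi$.
\end{enumerate}
\end{theorem}

Some restriction on the dimension is needed in (a), because of the one-dimensional Yamada--Watanabe theorem; we do not claim that nine is minimal. Theorem~\ref{th.existence} is proved at the end of this section and Theorem~\ref{th.necessity} in Section~5. We first make (O) explicit, by means of two elementary lemmas.

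\begin{lemma}\label{le.comparison}
Condition {\rm(O)} holds if and only if there is a non-summable sequence $\mu_m\ge0$ with $\sup_n\sum_{m\le n}q(n,m)\mu_m<\infty$. It fails if and only if there is a summable sequence $\mu_m\ge0$ with $\inf_n\sum_{m\le n}q(n,m)\mu_m>0$. In particular, {\rm(O)} is unaffected by multiplying the moduli by positive constants.
\end{lemma}

\begin{proof}
In both cases $\mu=v$ proves necessity. Conversely, for $D_n:=\sum_{m\le n}(v_m-\mu_m)$, summation by parts gives
\[
q(n,n)D_n=1-\sum_{m\le n}q(n,m)\mu_m+\sum_{m<n}\big(q(n,m+1)-q(n,m)\big)D_m .
\]
As $q$ increases in $m$, induction shows that all $D_n\ge0$ if all the sums $\sum_{m\le n}q(n,m)\mu_m$ are at most $1$, and that all $D_n\le0$ if they are at least $1$. The last claim follows from \eqref{eq.doubling}.
\end{proof}

\begin{lemma}\label{le.thinning}
Let $\mu\ge0$ be a non-summable function on $2^{\N}$ or on $2^{-\N}$. There is a non-summable $\mu'$ with $0\le\mu'\le\mu$ and $\sum_{s>x}\Phi(x/s)\mu'(s)\le\Phi(1)+1$ for all $x>0$.
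\end{lemma}

\begin{proof}
Select successive finite blocks $D_1,D_2,\dots$ of mass at least $1$, scale the mass of each down to $1$, and discard the rest. Since $\Phi(0+)=0$, the gaps can be made so wide that $\Phi(s'/s)\le2^{-i}$ whenever $s\in D_i$ and $s'<s$ lies in another block. Among the blocks meeting $(x,\infty)$, the lowest contributes at most $\Phi(1)$, and any other block $D_i$ at most $2^{-i}$.
\end{proof}

By Lemma~\ref{le.comparison} and \eqref{eq.Theta}, we may assume $\omega_G(1)=1$ when discussing (O) or (I). We then write
\begin{equation}\label{eq.log}
f_n:=2^n\omega_F(2^{-n}),\qquad w_n:=-\log_2\omega_G(2^{-n}),\qquad\varphi(x):=\Phi(2^x),
\end{equation}
so that $q(n,m)=2^{m-n}f_n+\varphi(m-w_n)$. The sequences $f_n$, $w_n$ and $n-w_n$ are non-negative and non-decreasing, and $w_n\to\infty$.

\begin{proposition}\label{pro.test}
Condition {\rm(O)} implies {\rm(I)}. The two are equivalent if $\omega_G(r)=O(r^\gamma)$ as $r\to0$ for some $\gamma>0$, or if
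\begin{equation}\label{eq.loglog}
\int_2^\infty\frac{\dd y}{y\ln y\;\Phi(y)}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
The sequence $g_n:=f_n+\sum_{w_n\le m\le n}\varphi(m-w_n)$ is non-decreasing, and by \eqref{eq.Theta}, (I) means that $\sum1/g_n=\infty$. Since $\sum_{m\le n}q(n,m)/g_m\ge1$, Lemma~\ref{le.comparison} shows that (O) implies (I).

Assume (I). For an integer $p\ge3$, let $\mu_m:=1/g_{pm}$ if $w_{pm}>m$, and $\mu_m:=0$ otherwise. In the H\"older case we take $p>1/\gamma$, so that only finitely many terms are set to zero. In the other case, $w_{pm}\le m$ implies $g_{pm}\ge m\varphi(m)$, and \eqref{eq.loglog} says that $\sum_{m\ge1}1/(m\varphi(m))<\infty$. In both cases $\sum\mu_m=\infty$.

If $\mu_m\ne0$ and $m\ge w_n$, then $pm>n$, and so $\mu_m\le1/g_n$. Hence $\sum_{w_n\le m\le n}\varphi(m-w_n)\mu_m\le1$. Distinguishing $pm\ge n$ from $pm<n$, we also find
\[
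2^{m-n}f_n\mu_m\le2^{m-n}f_n/f_{pm}\le\max\{2^{m-n},2^{-m}\},
\]
and the sum of these terms over $m\le n$ is at most $4$. After decreasing $\mu$ as in Lemma~\ref{le.thinning}, the sums $\sum_{m<w_n}\varphi(m-w_n)\mu_m$ are bounded too. Now Lemma~\ref{le.comparison} gives (O).
\end{proof}

\begin{remark}
Linear moduli satisfy (O) for every $L$, so Theorem~\ref{th.existence} contains \cite[Th.~4.2]{BCJR}. If $\Phi(\kappa)\asymp\kappa^\alpha$ at infinity with $0<\alpha\le2$, then (O) is equivalent to
\[
\int_0^1\frac{\dd r}{\omega_F(r)+r^{1-\alpha}\omega_G(r)^\alpha}=\infty .
\]
This covers $\psi(u)=-\norm u^\alpha$ and, with $\alpha=2$, every $L$ with a Gaussian part. For $\psi(u)=-\ln(1+\norm u^2)$ we have $\Theta(\kappa)\asymp\ln^2\kappa$ at infinity. With a Lipschitz drift, a modulus equal to $r\exp(\ln^b(1/r))$ near zero, $0<b<1$, is then admissible exactly when $b\le1/2$.
\end{remark}

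\begin{remark}
In general (O) cannot be replaced by (I). Suppose that $\Phi$ is unbounded and \eqref{eq.loglog} fails, as for $\psi(u)=-\ln(1+\ln(1+\norm u^2))$. Let $\omega_F(r)=r$. Then $g_n\le1+(n+1)\varphi(n)$, so (I) holds for every $\omega_G$. Choose integers $0<m_1<m_2<\cdots$ with $\varphi(m_i/2)\ge2^i$, and put $\omega_G(r):=\sum_i2^{-m_i/2}\min\{1,2^{m_{i+1}}r\}$. Then $q(n,m_i)\ge2^i$ for $m_i\le n<m_{i+1}$. Lemma~\ref{le.comparison}, with $\mu_0=1$, $\mu_{m_i}=2^{-i}$ and all other terms zero, shows that (O) fails.
\end{remark}

The next result takes the place of Gr\"onwall's inequality.

\begin{proposition}\label{pro.bihari}
Let $T>0$ and $K:=K_{T+1}$. Let $a\le b$ belong to $2^{\mathbb Z}$, and put $D:=2^{\mathbb Z}\cap[a,b]$. Suppose that $\alpha,\beta,\mu\colon D\to[0,\infty)$ satisfy, for all $r\in D$, that $\alpha(r)\ge r$ and
\begin{equation}\label{eq.capacity}
\sum_{s\in D,\ s\ge r}\Lambda(r,s)\mu(s)\le1,\qquad\text{where }\Lambda(r,s):=\frac{\alpha(r)}s+\Phi\Big(\frac{\beta(r)}s\Big).
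\end{equation}
Let
\[
Y(t)=S(t)Y(0)+\int_0^tS(t-s)f(s)\,\dd s+(S\diamond\Psi)(t),
\]
where $Y(0)$ is $\F_0$-measurable and $f,\Psi$ are bounded and predictable. Assume that $\norm{f(t)}\le\alpha(r)$ and $\norm{\Psi(t)}\le\beta(r)$ whenever $r\in D$ and $Y^*(t-)\le r$. Then, with $C$ depending only on $K$,
\[
P\Big(\norm{Y(0)}\le\frac a{2K},\ Y^*(T)>b\Big)\le\frac{C(T+1)}{\sum_{s\in D}\mu(s)} .
\]
\end{proposition}

\begin{proof}
We work on the $\F_0$-event $\{\norm{Y(0)}\le a/(2K)\}$. Put $\delta(r):=1/(2C_1\Lambda(r,r))\le1$, where $C_1\ge1$ is specified below. Starting from $\tau_0:=0$ and $\rho_0:=a$, define
\begin{align*}
\tau_{j+1}&:=\inf\{t>\tau_j:\norm{Y(t)}>\rho_j\}\wedge\big(\tau_j+\delta(\rho_j)\big),\\
\rho_{j+1}&:=\min\big\{s\in2^{\mathbb Z}:s\ge2\rho_j,\ s\ge2K\norm{Y(\tau_{j+1})}\big\}.
\end{align*}
We stop at the first index $J$ with $\tau_J>T$ or $\rho_J>b$. Then $J\le|D|$ and $\tau_J\le T+1$.

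Consider the event $\{j<J,\ \rho_j=r\}\in\F_{\tau_j}$. For $t\in[\tau_j,\tau_{j+1}]$, Proposition~\ref{pro.conv}(b) gives
\[
Y(t)=S(t-\tau_j)Y(\tau_j)+W(t),
\]
where $W$ is the sum of the convolutions of $f$ and $\Psi$ restricted to $(\tau_j,\tau_{j+1}]$. The first term has norm at most $r/2$. The restricted integrands are bounded by $\alpha(r)$ and $\beta(r)$. By Markov's inequality for the drift, Proposition~\ref{pro.conv}(c) and \eqref{eq.doubling},
\begin{equation}\label{eq.W}
P\big(W^*(T+1)>s/(4K)\mid\F_{\tau_j}\big)\le C_1\delta(r)\Lambda(r,s)\qquad\text{for all }s>0 .
\end{equation}
Here $C_1$ depends only on $K$, and not on the value of $\delta(r)$; this fixes $C_1$.

Take $s=r$ in \eqref{eq.W}. With conditional probability at least $1/2$ we have $\norm Y\le3r/4$ on $[\tau_j,\tau_{j+1}]$, and then $\tau_{j+1}=\tau_j+\delta(r)$. Hence
\begin{equation}\label{eq.time}
\delta(r)\le2E[\tau_{j+1}-\tau_j\mid\F_{\tau_j}].
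\end{equation}
Next, with $C_2:=32K^2C_1$, we claim that
\[
P(\rho_{j+1}>s\mid\F_{\tau_j})\le C_2\delta(r)\Lambda(r,s)\qquad\text{for }s\in D,\ s\ge r .
\]
If $s\ge2Kr$, the event forces $\norm{W(\tau_{j+1})}>s/(2K)-r/2\ge s/(4K)$, and \eqref{eq.W} applies. If $s<2Kr$, then $\Lambda(r,r)\le16K^2\Lambda(r,s)$, so the right side is at least $1$.

Regard $\mu$ as a measure on $D$. The claim, \eqref{eq.capacity} and \eqref{eq.time} yield
\[
E\big[\mu([\rho_j,\rho_{j+1}))\mid\F_{\tau_j}\big]\le2C_2E[\tau_{j+1}-\tau_j\mid\F_{\tau_j}]\qquad\text{on }\{j<J\}.
\]
Summing over $j$, we obtain $E\mu([a,\rho_J))\le2C_2(T+1)$. Since $\norm Y\le b$ on $[0,\tau_J)$, the event $Y^*(T)>b$ implies $\rho_J>b$, and thus $\mu([a,\rho_J))=\mu(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.existence}]
\textit{Step 1: stability.} Let $Y$ have the form in Proposition~\ref{pro.bihari}, with bounded integrands satisfying
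\[
\norm{f(t)}\le c\,\omega_F\big(Y^*(t-)+2^{-n}\big),\qquad\norm{\Psi(t)}\le c\,\omega_G\big(Y^*(t-)+2^{-n}\big).
\]
Take for $\alpha,\beta$ large multiples of $\omega_F,\omega_G$, and for $\mu(2^{-i})$ a small multiple of $v_i$. By \eqref{eq.v} and \eqref{eq.doubling}, condition \eqref{eq.capacity} holds. Therefore, for $m\le n$,
\begin{equation}\label{eq.stability}
P\Big(\norm{Y(0)}\le\frac{2^{-n}}{2K},\ Y^*(T)>2^{-m}\Big)\le\frac C{v_m+\dots+v_n},
\end{equation}
with $C$ independent of $m$ and $n$. By (O), the right side tends to zero as $n\to\infty$.

\textit{Step 2: bounded coefficients.} Suppose that $F$ and $G$ are bounded and that $c_R$ is independent of $R$. Fix $\epsilon>0$. We construct a predictable process $\bar X$, together with
\begin{equation}\label{eq.euler}
X^\epsilon(t)=S(t)X_0+\int_0^tS(t-s)F(\bar X(s))\,\dd s+\big(S\diamond G(\bar X)\big)(t).
\end{equation}
Let $\sigma_0:=0$. If $\bar X$ is known on $(0,\sigma_k]$, then $X^\epsilon$ is known on $[0,\sigma_k]$ by Proposition~\ref{pro.conv}(b). Continue $\bar X$ with the value $X^\epsilon(\sigma_k)$ up to and including
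\[
\sigma_{k+1}:=\inf\{t>\sigma_k:\norm{X^\epsilon(t)-X^\epsilon(\sigma_k)}>\epsilon\}.
\]
Set $\bar X:=0$ from $\sup_k\sigma_k$ on. The integrands in \eqref{eq.euler} are bounded, so $X^\epsilon$ is c\`adl\`ag on $[0,\infty)$. It moves by at least $\epsilon$ between consecutive finite $\sigma_k$. Hence $\sigma_k\to\infty$, and $\norm{\bar X(t)-X^\epsilon(t-)}\le\epsilon$ for all $t>0$.

Step 1 applies to $X^\epsilon-X^{\epsilon'}$ when $\epsilon+\epsilon'\le2^{-n}$. Thus $X^\epsilon$ converges ucp to an adapted c\`adl\`ag process $X$ as $\epsilon\to0$. Along a subsequence the convergence is almost surely locally uniform, and Proposition~\ref{pro.conv}(a) shows that $X$ is a mild solution.

\textit{Step 3: uniqueness.} Let $X,X'$ be mild solutions, and let $\tau$ be the first time one of their norms exceeds $R$. Define $Y$ with $Y(0)=0$ and the integrands
\[
\1_{(0,\tau]}(t)\big(F(X(t-))-F(X'(t-))\big),\qquad\1_{(0,\tau]}(t)\big(G(X(t-))-G(X'(t-))\big).
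\]
They are bounded, and $Y=X-X'$ on $[0,\tau)$. Step 1 applies for every $n$, so $Y=0$. Letting $R\to\infty$ gives $X=X'$.

\textit{Step 4: global existence.} For $R\in2^\N$, Step 2 provides a solution $X^R$ for the coefficients $F\circ\pi_R$ and $G\circ\pi_R$. By the argument of Step 3 and Proposition~\ref{pro.conv}(b), all $X^{R'}$ with $R'\ge R$ agree up to and including $\tau_R:=\inf\{t:\norm{X^R(t)}>R\}$. It remains to show that $\tau_R\to\infty$.

The truncated coefficients satisfy the bounds in (A2). On $2^\N$, put
\[
\alpha(r):=r\gamma_F(r),\qquad\beta(r):=r\gamma_G(r),\qquad\mu(r):=\frac1{\gamma_F(r)+\Theta(\gamma_G(r))}.
\]
Then $\mu$ is non-increasing and non-summable. By \eqref{eq.Theta},
\[
\sum_{s\ge r}\frac{\alpha(r)}s\mu(s)+\sum_{r\le s\le\beta(r)}\Phi\Big(\frac{\beta(r)}s\Big)\mu(s)\le C .
\]
Lemma~\ref{le.thinning} takes care of the terms with $s>\beta(r)$. We thus obtain a non-summable $\mu'$ satisfying \eqref{eq.capacity}, and Proposition~\ref{pro.bihari} gives
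\[
P\big((X^R)^*(T)>R\big)\le P\Big(\norm{X_0}>\frac a{2K}\Big)+\frac{C(T+1)}{\mu'([a,R])}.
\]
Let $R\to\infty$ and then $a\to\infty$.
\end{proof}

\section{Non-uniqueness and non-existence of solutions}

In this section (O) fails. The suprema defining $q(n,m)$ may be approached in different directions of $U$ for different $m$. We first show that one direction for each $n$ is enough.

\begin{lemma}\label{le.directions}
There are a summable sequence $\mu_m\ge0$ and vectors $b_n\in U$ with $\norm{b_n}\le7\omega_G(2^{-n})$ such that
\begin{equation}\label{eq.super}
\sum_{m\le n}\mu_m\big(2^m\omega_F(2^{-n})+|\psi(2^mb_n)|\big)\ge1\qquad\text{for all }n\in\N .
\end{equation}
\end{lemma}

\begin{proof}
We keep the normalisation and notation of \eqref{eq.log}. The sequence $\hat v_n:=\sum_{m\le n}2^{m-n}v_m\ge v_n$ is summable, and we regard it as a measure. By \eqref{eq.v},
\begin{equation}\label{eq.hat}
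1\le f_l\hat v_l+\sum_{m\le l}\hat v_m\varphi(m-w_l)\qquad\text{for all }l\in\N .
\end{equation}
For $N\in2^\N$ and $16N\le n<32N$, put
\[
z_N:=\hat v\big([N,4N)\big)+\hat v\big([w_{2N},w_{32N})\big),\qquad P_n:=f_n+\sum_{h=0}^N\varphi(n-h-w_n).
\]
The intervals have bounded overlap, so $\sum_Nz_N<\infty$. We average \eqref{eq.hat} over $2N\le l<4N$, using $f_l\le f_n$ and $l-w_l\le n-w_n$. The terms are covered by four groups.
\begin{itemize}
\item The term $f_l\hat v_l$ and those with $m\ge l-N$ contribute at most $\hat v([N,4N))P_n/N$ to the average.
\item If $m<l-N$, then $\varphi(m-w_l)\le P_n/N$. So the terms with $m<l-N$ and $w_{2N}\le m<w_n$ contribute at most $\hat v([w_{2N},w_{32N}))P_n/N$.
\item If $w_n\le m<l-N$, then $m<3N$ and $\varphi(m-w_l)\le\varphi(2m-w_n)$.
\item The terms with $m<w_{2N}$ contribute at most $\sum_{m<w_{2N}}\hat v_m\varphi(m-w_{2N})$. This tends to zero as $N\to\infty$, by dominated convergence.
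\end{itemize}
For large $n$, therefore,
\[
\frac12\le\frac{z_N}NP_n+\sum_{m<3N}\hat v_m\varphi(2m-w_n).
\]
Define a summable sequence by
\[
\mu_i:=\hat v_{i/3}+\sum_{N\in2^\N}\frac{z_N}N\1_{[15N,32N)}(i),
\]
where $\hat v_{i/3}:=0$ unless $3$ divides $i$. For fixed $n$, let $d_i:=\min\{n-i,i/3\}$. Then $i-d_i\ge n-2h$ for $i=n-h$, and $i-d_i\ge2m$ for $i=3m$. Monotonicity of $\varphi$ gives $\sum_{h=0}^N\varphi(n-2h-w_n)\ge\frac12\sum_{h=0}^N\varphi(n-h-w_n)$. Hence, for large $n$,
\begin{equation}\label{eq.shifted}
f_n\mu_n+\sum_{i\le n}\mu_i\varphi(i-d_i-w_n)\ge\frac14 .
\end{equation}

Choose $u_i\in U$ with $\norm{u_i}\le2^{-d_i-w_n}$ and $|\psi(2^{i+1}u_i)|\ge\frac12\varphi(i-d_i-w_n)$. Let $b:=\sum_{i\le n}\pm u_i$, with independent symmetric signs. Then $\norm b\le7\cdot2^{-w_n}$. Subadditivity of $|\psi|^{1/2}$ gives $|\psi(2u)|\le2|\psi(x+u)|+2|\psi(x-u)|$ for all $x,u$. Conditioning on all signs but the $i$th, we get
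\[
E|\psi(2^ib)|\ge\tfrac18\varphi(i-d_i-w_n).
\]
By \eqref{eq.shifted}, some realisation $b_n$ of $b$ makes the left side of \eqref{eq.super} at least $1/32$. Multiply $\mu$ by $32$. For the finitely many remaining $n$, take $b_n=0$ and increase $\mu_0$.
\end{proof}

We now build an equation which amplifies very small initial values. Let $\mathbb H$ be the quaternions, and let $\mathcal K$ be either $\mathbb H$ or $\ell^2(\N;\mathbb H)$, viewed as a real Hilbert space on which $\mathbb H$ acts by left multiplication. Let $\iota_n$ be $\mathbf i$, $\mathbf j$ or $\mathbf k$, according to $n$ modulo $3$. Put $r_n:=2^{-n}$ and $L_n(t):=L(t)b_n$, and let $a_n$ be the drift of $L_n$ for the truncation $h\1_{\{|h|\le r_n\}}$. Fix a Lipschitz function $\vartheta\colon\R\to[0,1]$ which equals $1$ on $[1/2,1]$ and vanishes outside $(1/4,2)$.

Given an interval $I_j=[t_j/2,t_j]\subseteq(0,1]$ and an integer $n_j$, set
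\[
p_n(t,y):=\vartheta(\norm y/r_n)\min\{1,\operatorname{dist}(t,\R\setminus I_j)/r_n\}.
\]
With $\eta:=1/100$, consider on $I_j$ the equation
\begin{equation}\label{eq.amplifier}
\dd Y=\sum_{n\le n_j}\Big(p_n\omega_F(r_n)\,\dd t+\big(p_n\iota_n+\eta p_n^2\operatorname{sgn}a_n\big)\,\dd L_n\Big)\frac{Y(t-)}{\norm{Y(t-)}},
\end{equation}
where $p_n=p_n(t,Y(t-))$. Its coefficients are Lipschitz and vanish near the origin, and it is driven by a finite-dimensional L\'evy process. If $p_n(t,y)\ne0$, then $\norm y/2<r_n<4\norm y$. So at most three consecutive indices are present at any point, and the coefficients, written in the form \eqref{eq.main}, are bounded independently of $t_j$ and $n_j$.

The point of the next lemma is that $\beta_j$ does not depend on $\epsilon$.

\begin{lemma}\label{le.amplifier}
Given $j$ and $t_j$, there is $\beta_j>0$ with the following property. For every $\epsilon>0$ one can choose $n_j$ such that all solutions of \eqref{eq.amplifier} satisfy
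\[
P\big(\norm{Y(t_j/2)}\ge\epsilon,\ \norm{Y(t_j)}<\beta_j\big)\le2^{-j}.
\]
These choices do not depend on the filtered probability space.
\end{lemma}

\begin{proof}
We condition on $\norm{Y(t_j/2)}\ge\epsilon$, and write $R:=\norm Y$ and $r:=R(t-)$.

\textit{Step 1: the radial drift.} A jump $h=(h_n)$ of $(L_n)_{n\le n_j}$ changes the radius to $r+\Delta=\sqrt{(r+z)^2+k^2}$, where
\[
k^2:=\sum_np_n^2h_n^2,\qquad z:=\eta\sum_np_n^2h_n\operatorname{sgn}a_n .
\]
Define $z_0$ like $z$, with $h_n\1_{\{|h_n|\le r_n\}}$ in place of $h_n$. Then
\[
|z|\le2\eta k,\qquad|z_0|\le12\eta r,\qquad|z-z_0|\le2\eta k^2/r .
\]
In particular $r+\Delta\ge r/2$. As the coefficients vanish near the origin, $R$ is bounded away from zero.

For $s\ge0$ let $g_s(x):=-1/(x+s)$, $\varrho:=r+s$ and $\Gamma(x):=\varrho x/(\varrho+x)$. By It\^o's formula, $g_s(R)-\int\mathcal Lg_s\,\dd t$ is a local martingale, where
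\[
\varrho^2\mathcal Lg_s=\sum_n\big(p_n\omega_F(r_n)+\eta p_n^2|a_n|\big)+\frac{\sigma^2}{2r}-\frac{\tilde\sigma^2}\varrho+\int\big(\Gamma(\Delta)-z_0\big)\,\nu(\dd h).
\]
Here $\nu$ is the L\'evy measure of $(L_n)_{n\le n_j}$. If $\sigma_n^2$ is the Gaussian variance of $L_n$, the tangential variance is $\sigma^2=\sum_np_n^2\sigma_n^2$, and the radial variance satisfies $\tilde\sigma^2\le3\eta^2\sigma^2$. We claim that
\begin{equation}\label{eq.jump}
\Gamma(\Delta)-z_0\ge\eta\min\{k^2/r,\,k,\,\varrho\}.
\end{equation}
If $k\le r$, then $\Delta\le3r/2$ and $\Delta-z=k^2/(2r+\Delta+z)\ge k^2/(4r)$. Moreover, $\Gamma'\ge4/25$ on $[z,\Delta]$ and $\Gamma(z)\ge z-2z^2/r$. Therefore
\[
\Gamma(\Delta)-z_0\ge\big(\tfrac1{25}-8\eta^2-2\eta\big)k^2/r\ge\eta k^2/r .
\]
If $k>r$, then $\Delta\ge(\sqrt2-1)k-|z|\ge k/3$. So $\Gamma(\Delta)\ge\frac14\min\{k,\varrho\}$, while $|z_0|\le12\eta\min\{k,\varrho\}$. This proves \eqref{eq.jump}.

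It follows that $\mathcal Lg_s\ge0$ for all $s\ge0$. In particular, $1/R$ is a supermartingale. If $p_n=1$ for some $n\le n_j$, and $r\le r_n\le s$, then $k\ge|h_n|$ and $s\le\varrho\le2s$. Hence
\begin{align}
s\,\mathcal Lg_s&\ge\frac\eta{4s}\Big(\omega_F(r_n)+|a_n|+\frac{\sigma_n^2}{r_n}+\int\min\Big\{\frac{h_n^2}{r_n},|h_n|,s\Big\}\,\nu(\dd h)\Big)\notag\\
&\ge\frac\eta8\Big(\frac{\omega_F(r_n)}s+|\psi(b_n/s)|\Big),\label{eq.lower}
\end{align}
where the last step uses the L\'evy--Khintchine formula.

\textit{Step 2: leaving a small ball.} The function
\[
V(x):=\sum_m\mu_m\frac x{x+r_m}=\sum_m\mu_m\big(1+r_mg_{r_m}(x)\big)
\]
is bounded, increasing and concave, with $V(0+)=0$. Let $t':=3t_j/4$ and $t'':=7t_j/8$. For $\delta\in2^{-\N}$ with $\delta\le t_j/8$, put
\[
\tau:=\inf\{t\ge t':R(t)\notin[r_{n_j},\delta]\}\wedge t'' .
\]
On $(t',\tau]$, the index $n$ with $r_{n+1}<r\le r_n$ satisfies $n\le n_j$ and $p_n=1$. Apply optional stopping to each $g_{r_m}(R)$ and sum. By \eqref{eq.lower}, \eqref{eq.super} and the subadditivity of $V$,
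\[
\frac\eta8E(\tau-t')\le E\big[V(R(\tau))-V(R(t'))\big]\le EV\big(\norm{Y(\tau)-Y(t')}\big).
\]
On $(t',\tau]$ the coefficients are bounded by $C\omega_F(\delta)$ and $C\omega_G(\delta)$. By Proposition~\ref{pro.conv}(c), the right side tends to zero with $\delta$, uniformly in $\epsilon$, $n_j$ and the solution. Fix $\delta$ such that $P(\tau=t'')\le2^{-j}/3$.

Put $\beta_j:=2^{-j}\delta/3$, and choose $n_j$ with $r_{n_j}\le2^{-j}\epsilon/3$. Since $1/R$ is a positive supermartingale,
\[
P\big(R(\tau)\le r_{n_j}\big)\le r_{n_j}/\epsilon,\qquad P\big(R(\tau)\ge\delta,\ R(t_j)<\beta_j\big)\le\beta_j/\delta .
\]
Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.necessity}]
We first treat $A=0$. In both parts, the state consists of a real coordinate with drift $1$, which serves as the time variable, and of registers with values in $\mathcal K$. The intervals $I_j$ have disjoint interiors and decrease to zero. While the time variable is in $I_j$, only one register $y$ moves. It follows the right side of \eqref{eq.amplifier} with $Y=y+s_j(y')$, where $y'$ is the register that moved in $I_{j+1}$ and $s_j$ is $2$-Lipschitz. We denote the value of $y$ at time $t_j$ by $\xi_j$.

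Such a system is an autonomous equation with bounded coefficients $F_0,G_0$. The summand of $G_0$ with indices $(j,n)$ is bounded by $C\omega_G(r_n)$ and has Lipschitz constant $C\omega_G(r_n)/r_n$ in the whole state. By concavity, it has modulus $C\omega_G$. At most three summands are non-zero at any point, so $G_0$ has modulus $C\omega_G$ as well. Likewise, $F_0$ has modulus $C\omega_F$.

\smallskip
(a) We use two registers in $\mathcal K=\mathbb H$ alternately, so that the state space is $\R^9$. Let $s_j(y'):=\norm{y'}\wedge\epsilon_j\in\R\subseteq\mathbb H$. Then $X(t)=(t,0,0)$ is a solution. For any solution, $Y$ enters $I_j$ with the value $\xi_{j+2}+s_j(\xi_{j+1})$.

Let $\rho_0=\rho_1=1$. For $j=0,1,\dots$ we make the following choices, omitting (ii) and (iii) for $j=0$.
\begin{enumerate}
\item[(i)] Choose $t_j\le t_{j-1}/2$, with $t_0\le1$, so small that any solution of \eqref{eq.amplifier} moves by more than $\rho_j/2$ with probability at most $2^{-j}$, whatever $n_j$ is. This is possible by Proposition~\ref{pro.conv}(c). Take $\beta_j$ from Lemma~\ref{le.amplifier}.
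\item[(ii)] Put $\epsilon_{j-1}:=\frac12\min\{\beta_{j-1},\beta_j,\rho_j\}$, and take $n_{j-1}$ from Lemma~\ref{le.amplifier} with $\epsilon=\epsilon_{j-1}/2$. The system is now determined, and Lipschitz, for times $t\ge t_j$.
\item[(iii)] Choose $0<\rho_{j+1}\le\epsilon_{j-1}/2$ such that the following holds for any two solutions started at a common time $t\ge t_j$: the probability that they are initially within $3\rho_{j+1}$, and later more than $\rho_j$ apart, is at most $2^{-j}$. This is possible by \eqref{eq.stability} for linear moduli.
\end{enumerate}

Let $X^N$ be the solution started at time $t_N/2$ with register values $\xi_{N+1}:=\epsilon_N$ and $\xi_{N+2}:=\epsilon_{N+1}$. For this solution, let
\[
E_j^N:=\{\epsilon_{j-1}\le\norm{\xi_j}\le\rho_j\},\qquad1\le j\le N+2 .
\]
The events with $j>N$ are certain. On $E^N_{j+1}\cap E^N_{j+2}$, the process $Y$ enters $I_j$ at $\xi_{j+2}+\epsilon_j$, which has norm at least $\epsilon_j/2$. Outside an event of probability $2\cdot2^{-j}$, we then have
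\[
\epsilon_{j-1}\le\beta_j-\epsilon_j\le\norm{\xi_j}\le\rho_{j+2}+\rho_j/2\le\rho_j .
\]
Consequently,
\begin{equation}\label{eq.good}
P\Big(\bigcap_{i=j}^{N+2}E_i^N\Big)\ge1-4\cdot2^{-j}.
\end{equation}

Let $N,N'\ge j\ge1$, and suppose that the events with indices $j+1$ and $j+2$ occur for both solutions. In $I_j$, both resting registers act only through the common value $\epsilon_j$, and may be replaced by it. The moving registers start within $2\rho_{j+2}$ of each other. By (iii) for $j+1$, they end within $\rho_{j+1}$, up to an event of probability $2^{-j-1}$. The actual resting registers differ by at most $2\rho_{j+1}$. Now (iii) for $j$ and \eqref{eq.good} give
\[
P\Big(\sup_{t\ge t_j}\norm{X^N(t)-X^{N'}(t)}>\rho_j\Big)\le6\cdot2^{-j}.
\]
As $\rho_j\to0$, the $X^N$ converge in probability, uniformly on each $[t_j,\infty)$, to an adapted process $X$. Their initial values tend to zero. Bounded convergence along a subsequence shows that
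\[
X(t)=\int_0^tF_0(X(s))\,\dd s+\int_{(0,t]}G_0(X(s-))\,\dd L(s),
\]
so $X$ is a c\`adl\`ag solution starting at zero. By \eqref{eq.good}, it differs from $(t,0,0)$.

For a general generator $A$, identify $\R^9$ isometrically with a subspace of $D(A)$, and let $\Pi$ be the orthogonal projection onto it. The operator $A\Pi$ is bounded. Hence
\[
F(x):=F_0(\Pi x)-A\Pi x,\qquad G(x):=G_0(\Pi x)
\]
satisfy (A1) and have linear growth. Both solutions above take values in this subspace and satisfy $\dd X=(AX+F(X))\,\dd t+G(X(t-))\,\dd L$. Integration by parts, as in \eqref{eq.parts}, shows that they are mild solutions.

\smallskip
(b) A bounded $A$ can be cancelled by the drift, so let $A=0$. Take $\mathcal K=\ell^2(\N;\mathbb H)$ and identify $H$ with $\R\oplus\ell^2(\N;\mathcal K)$, using a separate register for each $j$. Let $t_j:=2^{-j}$ and $\epsilon_j:=\frac12\min\{\beta_j,\beta_{j+1}\}$, and choose $n_j$ for $\epsilon=\epsilon_j/2$. In the spirit of the deterministic examples \cite{Yorke,Godunov}, we make the solution escape through the coordinates. Define
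\[
s_j(y'):=\big((\epsilon_j-\norm{y'})^+,\ \pi_{\epsilon_j}y'\big)\in\mathcal K,
\]
that is, shift $\pi_{\epsilon_j}y'$ to the right and insert a new zeroth coordinate. Then $\epsilon_j/2\le\norm{s_j(y')}\le\epsilon_j$ for all $y'$.

Suppose that a solution starting at zero exists. Its $j$th register vanishes before $I_j$ and is constant afterwards. So $Y$ enters $I_j$ at $s_j(\xi_{j+1})$, and $\xi_j=Y(t_j)-s_j(\xi_{j+1})$. Lemma~\ref{le.amplifier} gives $P(\norm{\xi_j}<\epsilon_{j-1})\le2^{-j}$. By the Borel--Cantelli lemma, there is almost surely an index $J$ such that
\[
\norm{\xi_{j+1}}\ge\epsilon_j\qquad\text{for all }j\ge J .
\]
For these $j$, the vector $s_j(\xi_{j+1})$ is a multiple of the shift of $\xi_{j+1}$.

Along the solution, \eqref{eq.amplifier} has the form $\dd Y=(\dd\Xi)\,Y(t-)$ for a quaternion-valued semimartingale $\Xi$. By uniqueness for linear equations, a coordinate of $Y$ that is zero initially remains zero. Hence the zeroth coordinate of $\xi_j$ vanishes for all $j\ge J$. If the first $m$ coordinates vanish for all $j\ge J$, the same argument shows that the first $m+1$ do. Thus $\xi_j=0$ for all $j\ge J$, which contradicts $\norm{\xi_{J+1}}\ge\epsilon_J$.
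\end{proof}

\end{document}
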